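\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\pO}{\partial\Omega}
\newcommand{\cur}[1]{[\![#1]\!]}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[The trace space determines the interior geometry]{\bf The trace space of least gradient functions determines the interior geometry}
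\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We ask how much of an inhomogeneous anisotropy can be recovered from the set of boundary data for which the least gradient problem has a solution. In every dimension, if this set contains the Lipschitz functions, then it determines the minimal energy of every boundary datum, up to one multiplicative constant. In the plane, two such trace spaces coincide if and only if the boundary distance functions are proportional. Consequently, the trace space determines a simple Riemannian metric in the whole domain, up to scaling and isometry. The proof uses Cantor-type data to imitate a wall with an arbitrary wetting coefficient.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^N$, $N\ge2$, be a bounded connected open set with Lipschitz boundary. Let $\phi$ be a \emph{metric integrand}, that is, a continuous function on $\overline\Omega\times\R^N$ which is a norm in the second variable. Given $f\in L^1(\pO)$, the anisotropic least gradient problem asks for a minimiser in
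\begin{equation}\label{eq:problem}\tag{aLGP}
\A_\phi(f)=\inf\bigg\{\int_\Omega|Du|_\phi:\ u\in BV(\Omega),\ Tu=f\bigg\},
\end{equation}
where $T$ is the trace operator. The weighted case $\phi=a(x)|\xi|$ and the Riemannian case arise in conductivity imaging \cite{JMN,NTT}. When $f$ is the characteristic function of a set $F$, the number $\A_\phi(f)$ is the least $\phi$-area needed to separate $F$ from the rest of the boundary.

Minimising sequences may lose the boundary condition in the limit, so the infimum need not be attained. The set
\[
X_\phi=\{f\in L^1(\pO):\ \eqref{eq:problem}\text{ has a solution}\}
\]
is the \emph{trace space} of $\phi$-least gradient functions. Under a mean convexity assumption it contains the continuous functions. This is due to Sternberg, Williams and Ziemer \cite{SWZ} in the isotropic case, and to Jerrard, Moradifam and Nachman \cite{JMN} in general. Later results cover data which are continuous almost everywhere \cite{Gor2021,Mor}, and data in $BV$ or in $W^{\alpha,p}$ with $\alpha p\ge2$ \cite{Mey}. On the other hand, Spradlin and Tamasan \cite{ST} found a fat Cantor set on the circle whose characteristic function is not in the isotropic trace space; see also \cite{DosS}. Kline \cite{Kli} showed that this space is not linear and that membership in it is not a local property of the datum.

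G\'orny \cite{Gor} discovered that the trace space depends on the anisotropy. On the unit disk, two strictly convex norms of class $C^2$, independent of $x$, have the same trace space only if they are proportional. His proof compares the second derivatives of the norms along very short chords, so it uses the integrand only near $\pO$. This leaves open what the trace space knows about an integrand which depends on $x$, and in particular whether it knows anything about the interior of $\Omega$. We prove that it knows the value of the infimum for every datum.

\begin{theorem}\label{thm:main}
Let $\phi_1,\phi_2$ be metric integrands and suppose that $\Lip(\pO)\subset X_{\phi_1}$. Then at least one of the following holds.
\begin{enumerate}
\item There is a constant $c>0$ such that $\A_{\phi_2}(f)=c\,\A_{\phi_1}(f)$ for all $f\in L^1(\pO)$, and $\phi_2(x,\nu)=c\,\phi_1(x,\nu)$ almost everywhere on $\pO$, where $\nu$ is the outer normal.
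\item There is a Borel set $F\subset\pO$ such that \eqref{eq:problem} with datum $\chi_F$ has a solution for $\phi_1$ and no solution for $\phi_2$.
\end{enumerate}
\end{theorem}

No smoothness or strict convexity of the integrands is required. The assumption on Lipschitz data cannot be dropped (Example \ref{ex:concave}). If $\phi$ does not depend on $x$, then $\A_\phi(\xi\cdot x)=\phi(\xi)|\Omega|$, so the main theorem of \cite{Gor} is a special case. The new phenomenon is the dependence on the interior. For instance, let $\Omega$ be a ball and let $a\le1$ be a positive continuous weight, equal to $1$ outside a tiny ball compactly contained in $\Omega$ but not identically $1$. Then (1) fails for the pair $|\xi|$, $a(x)|\xi|$, as one sees by testing with $f=x_1$. Hence neither of the two trace spaces contains the other. In particular, no criterion involving only the datum and the integrand near $\pO$ can characterise solvability.

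In the plane we obtain a complete classification. Define the \emph{boundary distance function} by
\[
d_\phi(p,q)=\inf\int_0^1\phi(\gamma(t),\dot\gamma(t)^\perp)\,dt,\qquad p,q\in\pO,
\]
where the infimum is over Lipschitz curves in $\overline\Omega$ from $p$ to $q$. A Riemannian metric $g$ corresponds to $\phi_g(x,\xi)=|\xi^\perp|_{g(x)}$, and we write $X_g$ and $d_g$ for the associated objects. A smooth metric on a smooth domain is \emph{simple} if the boundary is strictly convex and any two points are joined by a unique geodesic, which depends smoothly on its endpoints.

\begin{theorem}\label{thm:plane}
Let $\Omega\subset\R^2$ be simply connected.
\begin{enumerate}
\item If $\Lip(\pO)\subset X_{\phi_1}\cap X_{\phi_2}$, then
\[
X_{\phi_1}\subset X_{\phi_2}\iff X_{\phi_1}=X_{\phi_2}\iff d_{\phi_2}=c\,d_{\phi_1}\text{ for some }c>0.
\]
\item Let $g_1,g_2$ be simple metrics on $\overline\Omega$. Then $X_{g_1}=X_{g_2}$ if and only if $g_2=c^2\psi^*g_1$ for some $c>0$ and some diffeomorphism $\psi$ of $\overline\Omega$ which fixes $\pO$ pointwise. If $g_i=a_i(x)^2|dx|^2$, so that $\phi_{g_i}=a_i(x)|\xi|$, this happens if and only if $a_2=c\,a_1$ in $\Omega$.
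\end{enumerate}
\end{theorem}

Part (2) combines part (1) with the boundary rigidity theorem of Pestov and Uhlmann \cite{PU}; for conformal metrics, boundary rigidity goes back to Mukhometov \cite{Muk}. In higher dimensions, Theorem \ref{thm:main} reduces the recovery of $\phi$ from $X_\phi$ to its recovery from least areas, a problem studied for three-dimensional Riemannian metrics in \cite{ABN}. We settle two cases in every dimension.

\begin{theorem}\label{thm:weights}
Let $\pO$ be smooth and let $a,a_1,a_2\in C^\infty(\overline\Omega)$ be positive.
\begin{enumerate}
\item Let $\phi_i=a_i\phi$ for a metric integrand $\phi$, and suppose that $\Lip(\pO)\subset X_{\phi_1}\subset X_{\phi_2}$. Then, for some $c>0$, the function $a_2-ca_1$ vanishes to infinite order on $\pO$. If the weights are real analytic near $\overline\Omega$, then $a_2=ca_1$ in $\Omega$.
\item There is $\varepsilon>0$, depending only on $N$, with the following property. If $\Omega$ is the unit ball, $\|a-1\|_{C^{2N+3}}<\varepsilon$ and $X_{|\xi|}\subset X_{a|\xi|}$, then $a$ is constant.
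\end{enumerate}
\end{theorem}

The closest antecedent of our method is Kline's observation \cite{Kli} that the solvability of a Cantor-type datum can be changed by modifying the datum elsewhere. We turn this effect into a measurement. A finely mixed datum behaves like a wall with a prescribed wetting coefficient, as in the homogenisation of capillary problems \cite{AD,CM}. We arrange the mixture so that the datum can only be attained on the wet part of the wall. The sets are produced by a Baire category argument, of a kind familiar from differential inclusions \cite{Cel}, which replaces the explicit constructions of \cite{DosS,Gor,Kli,ST}.

Section \ref{sec:prelim} collects the facts we need about the minimal energy and superlevel sets. In Section \ref{sec:idea} we explain the idea and prove an estimate on the cost of changing a trace. Section \ref{sec:notation} introduces the auxiliary capillary problem. Section \ref{sec:proof} contains the construction and the proofs of the three theorems. It ends with a converse to Theorem \ref{thm:main}, valid in all dimensions for a variant of the trace space.

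\section{Preliminaries}\label{sec:prelim}

We refer to \cite{AFP} for $BV$ functions and to \cite{AB} for their anisotropic version. Sets are identified up to null sets. The letters $E,G,V$ denote subsets of $\Omega$ of finite perimeter in $\Omega$, and $F,W$ denote Borel subsets of $\pO$. We omit the index $\phi$ when the integrand is fixed, and use the index $i$ in place of $\phi_i$.

\begin{definition}
For $u\in BV(\Omega)$ and a Borel set $A\subset\Omega$, put
\[
|Du|_\phi=\phi\Big(x,\frac{Du}{|Du|}\Big)|Du|,\qquad P(E,A)=|D\chi_E|_\phi(A),\qquad P(E)=P(E,\Omega).
\]
On $\pO$ we use the measure $\mu=\phi(x,\nu)\Hh^{N-1}$. The set $TE\subset\pO$ is defined by $T\chi_E=\chi_{TE}$. We write $\A(F)=\A(\chi_F)$, and say that $E$ \emph{solves the problem for $F$} if $TE=F$ and $P(E)=\A(F)$.
\end{definition}

The anisotropic total variation is lower semicontinuous on open sets and satisfies the coarea formula. Moreover,
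\begin{equation}\label{eq:submod}
P(E\cap G)+P(E\cup G)\le P(E)+P(G),\qquad P(E\Delta G,A)\le P(E,A)+P(G,A).
\end{equation}
The map $E\mapsto TE$ commutes with finite unions, finite intersections and complements. For $u\in BV(\Omega)$ we have $T\{u>t\}=\{Tu>t\}$ for almost every $t$. The Poincar\'e and trace inequalities give a constant $K=K(\Omega,\phi)$ such that
\begin{equation}\label{eq:poincare}
|E|\le K\big(P(E)+\mu(TE)\big),\qquad \min\{\mu(TE),\mu(\pO\setminus TE)\}\le KP(E).
\end{equation}

The relaxed functional of \eqref{eq:problem} is
\[
\J_f(u)=\int_\Omega|Du|_\phi+\int_{\pO}|Tu-f|\,d\mu .
\]
It has a minimiser for every $f\in L^1(\pO)$, see \cite{JMN,Maz}. The next two lemmas are essentially known. We include the proofs because we work with Lipschitz domains and merely continuous integrands.

\begin{lemma}\label{lem:relax}
The function $\A$ is a seminorm on $L^1(\pO)$ and $\A(f)\le\|f\|_{L^1(\mu)}$. Furthermore, $\A(f)=\inf\J_f$ and
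\begin{gather}
\A(F)=\inf\{P(E):TE=F\}=\inf_E\big(P(E)+\mu(TE\Delta F)\big),\label{eq:sets}\\
\A(f)=\int_{\R}\A(\{f>t\})\,dt.\label{eq:layer}
\end{gather}
We have $\chi_F\in X$ if and only if some set solves the problem for $F$.
\end{lemma}

\begin{proof}
Clearly $\A$ is a seminorm which vanishes on constants. It is continuous by Gagliardo's extension theorem. By density and a nonnegative partition of unity, it is enough to prove the bound for a Lipschitz function $f$ supported in a cylinder in which $\Omega=\{x_N>\gamma(x')\}$. The functions
\[
u_\delta(x)=f(x',\gamma(x'))\Big(1-\frac{x_N-\gamma(x')}{\delta}\Big)_+
\]
have trace $f$, and $\int_\Omega|Du_\delta|_\phi\to\|f\|_{L^1(\mu)}$ as $\delta\to0$. This proves the bound. It follows that $\A(f)\le\A(Tu)+\|f-Tu\|_{L^1(\mu)}\le\J_f(u)$ for every $u$, so $\A(f)=\inf\J_f$.

If $Tu=\chi_F$, the coarea formula provides $t\in(0,1)$ with $T\{u>t\}=F$ and $P(\{u>t\})\le\int_\Omega|Du|_\phi$. This gives \eqref{eq:sets} and the last assertion. The coarea formula also gives the inequality $\ge$ in \eqref{eq:layer}. The reverse inequality holds for simple functions by subadditivity, and both sides are $1$-Lipschitz on $L^1(\mu)$.
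\end{proof}

\begin{lemma}\label{lem:levels}
If $f\in X$, then $\chi_{\{f>t\}}\in X$ for every $t$ with $\mu(\{f=t\})=0$. Conversely, if $f\in L^1(\pO)$ and $\chi_{\{f>t\}}\in X$ for a dense set of $t\in\R$, then $f\in X$.
\end{lemma}

\begin{proof}
Write $F_t=\{f>t\}$. If $u$ is a solution for $f$, then \eqref{eq:layer} and the coarea formula show that $\{u>t\}$ solves the problem for $F_t$ for almost every $t$. Thus, in both parts of the lemma, there are a dense sequence $(t_k)$ and sets $E_k$ solving the problem for $F_{t_k}$. If $t_k<t_l$, then by \eqref{eq:submod} the sets $E_k\cup E_l$ and $E_k\cap E_l$ solve the problems for $F_{t_k}$ and $F_{t_l}$. Modifying each $E_k$ in turn by finitely many unions and intersections with its predecessors, we may assume that the sets are nested.

Put $V_t=\bigcup_{t_k>t}E_k$. Lower semicontinuity of $P$ and continuity of $\A$ give $P(V_t)\le\A(F_t)$. Monotonicity of the trace gives $F_t\subset TV_t\subset\{f\ge t\}$. Hence $V_t$ solves the problem for $F_t$ whenever $\mu(\{f=t\})=0$, which is the first assertion.

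For such $t$, \eqref{eq:poincare} yields $|V_t|\le2K\mu(F_t)$ and $|\Omega\setminus V_t|\le2K\mu(\pO\setminus F_t)$. Therefore $v(x)=\sup\{t_k:x\in E_k\}$, whose superlevel sets are the $V_t$, is integrable. By the coarea formula and \eqref{eq:layer}, it is a solution for $f$.
\end{proof}

We use two further results. The first is contained in the proof of \cite[Theorem 1.1]{JMN}; see Section 3 of that paper for the barrier condition.

\begin{theorem}\label{thm:JMN}
Suppose that $\Omega$ satisfies the barrier condition for $\phi$. If $f$ is continuous, then every minimiser of $\J_f$ has trace $f$. In particular, $C(\pO)\subset X_\phi$.
\end{theorem}

The barrier condition involves $\phi$ only near $\pO$. It holds if $\phi$ comes from a smooth Riemannian metric in which $\pO$ is smooth and has positive mean curvature.

\begin{theorem}[{\cite[Theorem 1.1]{PU}}]\label{thm:PU}
Let $g_1,g_2$ be simple metrics on a compact surface $M$ with boundary. If their distance functions agree on $\partial M\times\partial M$, then $g_2=\psi^*g_1$ for a diffeomorphism $\psi$ of $M$ which is the identity on $\partial M$.
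\end{theorem}

\section{Construction}

\subsection{Basic idea}\label{sec:idea}

We start with an informal description. Suppose that $F\subset\pO$ is spread very finely, with local density $(1+\sigma)/2$. Then the penalty $\mu(TE\Delta F)$ in \eqref{eq:sets} is close to $\mu(F)-\int_{TE}\sigma\,d\mu$. So, on a large scale, a minimiser is a capillary drop, and $\sigma$ is the wetting coefficient of the wall.

On the part of the wall wetted by this drop, the value $1$ is attained on most of $F$. On the dry part it can only be attained by means of additional small drops, and we choose $F$ so porous that no such drop is worthwhile. Solvability then tells us where the large drop touches the wall. The wet set is the derivative of the minimal capillary energy with respect to $\sigma$, so we can recover this energy by integration.

The only analytic input is that changing the trace in a thin layer costs at least the measure of the change. Estimates of this kind underlie the semicontinuity of capillary energies, see for example \cite{Mod}.

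\begin{lemma}\label{lem:layer}
If $E_j\to E$ in $L^1(\Omega)$ and $\sup_jP(E_j)<\infty$, then
\[
P(E)\le\liminf_{j\to\infty}\big(P(E_j)-\mu(TE_j\Delta TE)\big).
\]
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$. There is a smooth vector field $Z$ such that
\[
Z(x)\cdot\xi\le\phi(x,\xi)\quad\text{on }\overline\Omega\times\R^N,\qquad\int_{\pO}\big(\phi(x,\nu)-Z\cdot\nu\big)\,d\Hh^{N-1}<\varepsilon.
\]
Indeed, let $\phi^0(x,\cdot)$ be the dual norm. Choose a measurable field on $\pO$ with $\phi^0(x,Z)\le1$ and $Z\cdot\nu=\phi(x,\nu)$, and approximate it in $L^1(\pO)$ by a field continuous on $\overline\Omega$. Divide by $\max\{1,\phi^0(x,Z)\}$, multiply by a constant slightly smaller than $1$, and approximate uniformly by a smooth field.

Let $L=\{x\in\Omega:\dist(x,\pO)\le\delta\}$. After multiplication by a cut-off function equal to $1$ on $\pO$, we may assume that $Z=0$ in $\Omega\setminus L$. The Gauss--Green formula on $E_j\Delta E$ and \eqref{eq:submod} give
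\[
\mu(TE_j\Delta TE)\le\varepsilon+\|\operatorname{div}Z\|_\infty|E_j\Delta E|+P(E_j,L)+P(E,L).
\]
By lower semicontinuity on the open set $\Omega\setminus L$, the lower limit in the statement is at least $P(E,\Omega\setminus L)-P(E,L)-\varepsilon$. Let $\delta\to0$ and $\varepsilon\to0$.
\end{proof}

\subsection{Notation}\label{sec:notation}

Let $\Sc=\{\sigma\in L^\infty(\pO):|\sigma|\le1\}$ with the weak* topology. It is a compact metrisable space, and it does not depend on $\phi$, because $\mu$ is comparable to $\Hh^{N-1}$. For $\sigma\in\Sc$ and $\tau\ge0$ define
\[
\Cc_\sigma(E)=P(E)-\int_{TE}\sigma\,d\mu,\qquad\Cc_{\sigma,\tau}(E)=\Cc_\sigma(E)-\tau|E|,\qquad m(\sigma)=\inf_E\Cc_\sigma(E).
\]
We associate with $F\subset\pO$ the coefficient $\sigma_F=2\chi_F-1$. Then $P(E)+\mu(TE\Delta F)=\Cc_{\sigma_F}(E)+\mu(F)$, so by \eqref{eq:sets}
\begin{equation}\label{eq:Am}
\A(F)=m(\sigma_F)+\mu(F).
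\end{equation}
Lemma \ref{lem:relax} has two further consequences. First, $\chi_F\in X$ if and only if some minimiser of $\Cc_{\sigma_F}$ has trace $F$. Second, if $E$ minimises $\Cc_\sigma$ for any $\sigma\in\Sc$, then $\chi_{TE}\in X$, since $E$ has least perimeter among sets with the same trace.

From \eqref{eq:submod} we get the comparison inequality
\begin{equation}\label{eq:comp}
\Cc_{\sigma',\tau}(E\cap G)+\Cc_{\sigma,\tau}(E\cup G)\le\Cc_{\sigma',\tau}(E)+\Cc_{\sigma,\tau}(G)\qquad\text{if }\sigma'\le\sigma.
\end{equation}
In particular, if $\sigma'\le\sigma$ and $E,G$ minimise $\Cc_{\sigma'}$ and $\Cc_\sigma$ respectively, then so do $E\cap G$ and $E\cup G$.

Traces of minimisers are not continuous under weak* convergence of the coefficient. The following substitute will be enough.

\begin{lemma}\label{lem:stab}
Fix a set $E^*$, possibly empty, and minimise among sets containing $E^*$. Each functional $\Cc_{\sigma,\tau}$ has a minimiser. Suppose that $\sigma_j\to\sigma$ in $\Sc$, $\tau_j\to\tau$, and $E_j$ minimises $\Cc_{\sigma_j,\tau_j}$. Then the minimal values converge to that of $\Cc_{\sigma,\tau}$. Along a subsequence, $E_j$ converges in $L^1(\Omega)$ to a minimiser $E$ of $\Cc_{\sigma,\tau}$, and
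\begin{equation}\label{eq:R}
R_j:=\int_{TE_j\setminus TE}(1-\sigma_j)\,d\mu+\int_{TE\setminus TE_j}(1+\sigma_j)\,d\mu\longrightarrow0.
\end{equation}
\end{lemma}

\begin{proof}
Consider any sequence $E_j\supset E^*$ with $\Cc_{\sigma_j,\tau_j}(E_j)$ bounded above. The perimeters are bounded, so a subsequence converges to a set $E\supset E^*$. We have the identity
\[
\Cc_{\sigma_j}(E_j)=\big(P(E_j)-\mu(TE_j\Delta TE)\big)-\int_{TE}\sigma_j\,d\mu+R_j,
\]
in which $R_j\ge0$. By Lemma \ref{lem:layer},
\[
\Cc_{\sigma,\tau}(E)\le\liminf_{j\to\infty}\big(\Cc_{\sigma_j,\tau_j}(E_j)-R_j\big).
\]
Applied to a minimising sequence with fixed $\sigma$ and $\tau$, this proves existence. If the $E_j$ are minimisers, then also $\limsup_j\Cc_{\sigma_j,\tau_j}(E_j)\le\Cc_{\sigma,\tau}(G)$ for every $G\supset E^*$. The two inequalities give the remaining assertions.
\end{proof}

By Lemma \ref{lem:stab}, $\Cc_\sigma$ has a minimiser of least volume. By \eqref{eq:comp}, it is contained in every other minimiser; we call it the \emph{smallest minimiser}. The assumption on Lipschitz data enters the proof of Theorem \ref{thm:main} only through the next lemma.

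\begin{lemma}\label{lem:compact}
Suppose that $\Lip(\pO)\subset X$ and that $F\subset\pO$ is compact. Then the smallest minimiser $E$ of $\Cc_{\sigma_F}$ satisfies $TE\subset F$.
\end{lemma}

\begin{proof}
If $F$ is empty, then so is $E$. Otherwise, put $F_t=\{x\in\pO:\dist(x,F)<t\}$. By Lemma \ref{lem:levels}, for almost every $t>0$ there is a minimiser $V_t$ of $\Cc_{\sigma_{F_t}}$ with trace $F_t$. Since $\sigma_F\le\sigma_{F_t}$, the set $E\cap V_t$ minimises $\Cc_{\sigma_F}$. Thus $E\subset V_t$ and $TE\subset F_t$. Let $t\to0$.
\end{proof}

\subsection{Main results}\label{sec:proof}

We first construct the Cantor-type data. They approximate a given wetting coefficient, and at the same time they confine all minimisers to a fixed drop. No assumption on the curvature of $\pO$ is needed here.

\begin{proposition}\label{prop:cantor}
Let $\sigma_0\in\Sc$ and $\tau>0$, and let $E^*$ minimise $\Cc_{\sigma_0,\tau}$ among all sets. There are compact sets $F_j\subset\pO$ such that $\sigma_{F_j}\to\sigma_0$ in $\Sc$ and, for every $j$ and every Borel set $F\subset F_j$, all minimisers of $\Cc_{\sigma_F}$ are contained in $E^*$.
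\end{proposition}

\begin{proof}
Let $\K$ be the set of $\sigma\in\Sc$ for which $E^*$ minimises $\Cc_{\sigma,\tau}$ among its supersets. Explicitly, $\sigma\in\K$ means that
\begin{equation}\label{eq:K}
\int_{TE\setminus TE^*}\sigma\,d\mu\le P(E)-P(E^*)-\tau|E\setminus E^*|\qquad\text{for all }E\supset E^*.
\end{equation}
The set $\K$ is closed in $\Sc$ and contains $\sigma_0$. If $\sigma\in\K$ and $-1\le\sigma'\le\sigma$, then $\sigma'\in\K$. In particular, $-1\in\K$.

Suppose that $\sigma\in\K$ and $E$ minimises $\Cc_\sigma$. By \eqref{eq:comp} we have $\Cc_\sigma(E\cup E^*)\le\Cc_\sigma(E^*)$, and then \eqref{eq:K} gives $\tau|E\setminus E^*|\le0$. So all minimisers of $\Cc_\sigma$ are contained in $E^*$.

It is therefore enough to show that functions with values in $\{-1,1\}$ are dense in $\K$. Indeed, we then find Borel sets $F_j'$ with $\sigma_{F_j'}\in\K$ and $\sigma_{F_j'}\to\sigma_0$, and we take compact sets $F_j\subset F_j'$ with $\mu(F_j'\setminus F_j)<1/j$.

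The sets
\[
\K_k=\Big\{\sigma\in\K:\int_{\pO}(1-\sigma^2)\,d\mu<\frac1k\Big\}
\]
are relatively open in $\K$, by weak lower semicontinuity of the $L^2$ norm. Their intersection consists of the elements of $\K$ with values in $\{-1,1\}$. By Baire's theorem, it remains to prove that each $\K_k$ is dense in $\K$.

Take $\sigma\in\K$ and $\varepsilon\in(0,1)$ with $4\varepsilon\mu(\pO)<1/k$. Put
\[
\sigma^\varepsilon=\sigma-\varepsilon(1+\sigma),
\]
so that $-1\le\sigma^\varepsilon\le1-2\varepsilon$. Since $\mu$ has no atoms, there are functions $\sigma_j$ with values in $\{-1,1-2\varepsilon\}$ which converge weakly* to $\sigma^\varepsilon$. They need not lie in $\K$, but we will correct them on small sets.

Let $E_j$ minimise $\Cc_{\sigma_j,\tau}$ among supersets of $E^*$, and pass to a subsequence with limit $E$ as in Lemma \ref{lem:stab}. Since $1-\sigma_j\ge2\varepsilon$, \eqref{eq:R} gives $\mu(TE_j\setminus TE)\to0$. The minimality of $E$ and \eqref{eq:K} imply
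\[
\int_{TE\setminus TE^*}\sigma^\varepsilon\,d\mu\ge P(E)-P(E^*)-\tau|E\setminus E^*|\ge\int_{TE\setminus TE^*}\sigma\,d\mu.
\]
Hence $\sigma=\sigma^\varepsilon=-1$ almost everywhere on $TE\setminus TE^*$. Consequently,
\begin{equation}\label{eq:small}
\int_{TE_j\setminus TE^*}(1+\sigma_j)\,d\mu\le\int_{TE\setminus TE^*}(1+\sigma_j)\,d\mu+2\mu(TE_j\setminus TE)\longrightarrow0.
\end{equation}
Define $\sigma_j'=-1$ on $TE_j\setminus TE^*$ and $\sigma_j'=\sigma_j$ elsewhere. By \eqref{eq:small}, we still have $\sigma_j'\to\sigma^\varepsilon$ in $\Sc$.

We claim that $\sigma_j'\in\K$. Let $G\supset E^*$. Since $\sigma_j'\le\sigma_j$, inequality \eqref{eq:comp} and the minimality of $E_j$ give
\[
\Cc_{\sigma_j',\tau}(G)\ge\Cc_{\sigma_j',\tau}(G\cap E_j).
\]
On $T(G\cap E_j)\setminus TE^*$ we have $\sigma_j'=-1$. Applying \eqref{eq:K} to the constant $-1$ and the set $G\cap E_j$, we see that the right-hand side is at least $\Cc_{\sigma_j',\tau}(E^*)$. This proves the claim.

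Finally, $1-(\sigma_j')^2\le4\varepsilon$, so $\sigma_j'\in\K_k$. Thus $\sigma^\varepsilon$ lies in the closure of $\K_k$. Letting $\varepsilon\to0$, we find that $\sigma$ does too.
\end{proof}

Next, we use these data to compare the wet sets of two capillary problems.

\begin{proposition}\label{prop:wet}
Suppose that $\Lip(\pO)\subset X_1$ and that every characteristic function in $X_1$ belongs to $X_2$. Let $\|\sigma\|_\infty<1$, and suppose that, for $i=1,2$, all minimisers of $\Cc^i_\sigma$ have the same trace $W_i$. Then $W_1=W_2$.
\end{proposition}

\begin{proof}
Fix $\tau>0$ and a minimiser $E_\tau$ of $\Cc^2_{\sigma,\tau}$. Let $F_j$ be the compact sets given by Proposition \ref{prop:cantor} for $\phi_2$, with $\sigma_0=\sigma$ and $E^*=E_\tau$. Let $G_j$ be the smallest minimiser of $\Cc^1_{\sigma_{F_j}}$. By Lemma \ref{lem:compact}, $TG_j\subset F_j$.

The function $\chi_{TG_j}$ lies in $X_1$, and hence in $X_2$. So $TG_j$ is the trace of a minimiser of $\Cc^2_{\sigma_{TG_j}}$. By Proposition \ref{prop:cantor}, that minimiser is contained in $E_\tau$. We conclude that
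\[
TG_j\subset TE_\tau\qquad\text{for all }j.
\]
Now apply Lemma \ref{lem:stab} to $\phi_1$ and the sequence $G_j$. Its limit minimises $\Cc^1_\sigma$, so it has trace $W_1$. Along a subsequence, \eqref{eq:R} gives
\[
\int_{W_1\setminus TE_\tau}(1+\sigma)\,d\mu_1=\lim_{j\to\infty}\int_{W_1\setminus TE_\tau}(1+\sigma_{F_j})\,d\mu_1\le\lim_{j\to\infty}\int_{W_1\setminus TG_j}(1+\sigma_{F_j})\,d\mu_1=0.
\]
Since $1+\sigma>0$, this shows that $W_1\subset TE_\tau$.

Let $\tau\to0$ and apply Lemma \ref{lem:stab} to $\phi_2$, with the fixed coefficient $\sigma$. As $\|\sigma\|_\infty<1$, \eqref{eq:R} gives $\mu_2(TE_\tau\Delta W_2)\to0$ along a sequence. Hence $W_1\subset W_2$.

The minimisers of $\Cc^i_{-\sigma}$ are the complements of the minimisers of $\Cc^i_\sigma$. The same argument for $-\sigma$ therefore gives $\pO\setminus W_1\subset\pO\setminus W_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
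Suppose that (2) fails, so that Proposition \ref{prop:wet} applies.

\emph{Step 1: the measures $\mu_1$ and $\mu_2$ are proportional.} Let $K$ be a constant for which \eqref{eq:poincare} holds for both integrands, and let $\|\sigma\|_\infty<\min\{1,1/K\}$. If $E$ is neither $\emptyset$ nor $\Omega$, then $P_i(E)>0$, and the second inequality in \eqref{eq:poincare} gives
\[
\Cc^i_\sigma(E)>\min\{\Cc^i_\sigma(\emptyset),\Cc^i_\sigma(\Omega)\}=\min\Big\{0,-\int_{\pO}\sigma\,d\mu_i\Big\}.
\]
Thus the only minimiser is $\Omega$ if $\int\sigma\,d\mu_i>0$, and $\emptyset$ if $\int\sigma\,d\mu_i<0$. If the measures were not proportional, we could choose such a $\sigma$ with $\int\sigma\,d\mu_1>0>\int\sigma\,d\mu_2$. This contradicts Proposition \ref{prop:wet}. Hence $\mu_2=c\mu_1$ for some $c>0$. Dividing $\phi_2$ by $c$ does not change $X_2$, so we may assume that $\mu_1=\mu_2=\mu$.

\emph{Step 2: the functions $m_1$ and $m_2$ agree.} Let $\|\sigma\|_\infty<\beta<1$. Put $h=\sigma+\beta>0$ and $\sigma_t=-\beta+th$ for $t\in[0,1]$. The function $t\mapsto m_i(\sigma_t)$ is a minimum of affine functions with bounded slopes, so it is Lipschitz. At a point $t\in(0,1)$ where it is differentiable, every minimiser $E$ of $\Cc^i_{\sigma_t}$ satisfies
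\[
\frac{d}{dt}m_i(\sigma_t)=-\int_{TE}h\,d\mu.
\]
Apply this to the union and the intersection of two minimisers. Since $h>0$, we find that all minimisers have the same trace. By Proposition \ref{prop:wet}, the derivatives of $m_1(\sigma_t)$ and $m_2(\sigma_t)$ agree for almost every $t$. Both functions vanish at $t=0$, where the empty set is a minimiser. Therefore $m_1(\sigma)=m_2(\sigma)$. By continuity, this equality holds for all $\sigma\in\Sc$.

\emph{Step 3: conclusion.} By \eqref{eq:Am}, $\A_1(F)=\A_2(F)$ for every Borel set $F$. By \eqref{eq:layer}, $\A_1=\A_2$ on $L^1(\pO)$.
\end{proof}

We turn to the plane. If $\Omega$ is simply connected, then $\pO$ is a Jordan curve. We use the following fact \cite[4.2.25]{Fed}: an integral one-dimensional current is a countable sum of simple rectifiable curves, open or closed, whose lengths add up to its mass and whose boundary masses add up to the mass of its boundary. There is no cancellation in this sum, so the $\phi$-lengths add up as well.

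\begin{lemma}\label{lem:arc}
Let $\Omega\subset\R^2$ be simply connected and let $I\subset\pO$ be an arc with endpoints $p\ne q$. Then $\A(I)=d_\phi(p,q)$. If $\Lip(\pO)\subset X$, then $\chi_I\in X$.
\end{lemma}

\begin{proof}
Give $I$ the boundary orientation. For an integer-valued $v\in BV(\Omega)$, extended by zero, the current $\partial(v\cur{\R^2})-\cur{I}$ is supported in $\overline\Omega$, has boundary $-\partial\cur{I}$, and has $\phi$-length $\J_{\chi_I}(v)$. Every integral current with this boundary and with support in $\overline\Omega$ arises in this way, because $\R^2\setminus\overline\Omega$ is connected. By Lemma \ref{lem:relax}, the least $\phi$-length of such currents is $\A(I)$. By the decomposition into curves, it is also $d_\phi(p,q)$.

For the second assertion, apply Lemma \ref{lem:levels} to $f=\dist(\cdot,\pO\setminus I)-\dist(\cdot,I)$ at the level $t=0$.
\end{proof}

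\begin{proof}[Proof of Theorem \ref{thm:plane}]
(1) If $X_1\subset X_2$, then $d_2=c\,d_1$ by Theorem \ref{thm:main} and Lemma \ref{lem:arc}. Conversely, suppose that $d_2=c\,d_1$, and normalise so that $c=1$. We claim that for every set $E$ there is $v\in BV(\Omega)$ with
\begin{equation}\label{eq:transplant}
Tv=\chi_{TE},\qquad\int_\Omega|Dv|_{\phi_2}\le P_1(E).
\end{equation}

Decompose $\partial\cur{E}$ into simple closed curves in $\overline\Omega$. Their intersections with $\Omega$ have countably many components $\gamma_k$. Each is either a closed curve or an open arc with ends on $\pO$, so it divides $\Omega$ into two parts. Let $G_k$ be the part on the left of $\gamma_k$. Then
\[
D\chi_E=\sum_kD\chi_{G_k}\quad\text{in }\Omega,\qquad P_1(E)=\sum_kP_1(G_k).
\]
Each $TG_k$ is an arc, the empty set or all of $\pO$. By Lemma \ref{lem:arc}, there is a set $G_k'$ with the same trace and with
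\[
P_2(G_k')=\A_2(TG_k)=\A_1(TG_k)\le P_1(G_k).
\]
The functions $\chi_{G_k'}-\chi_{G_k}$ have zero trace and summable variations. Hence the series
\[
v=\chi_E+\sum_k(\chi_{G_k'}-\chi_{G_k})
\]
converges in $BV(\Omega)$. We have $Tv=\chi_{TE}$ and $Dv=\sum_kD\chi_{G_k'}$, which proves \eqref{eq:transplant}.

By \eqref{eq:sets} and \eqref{eq:transplant}, $\A_2(F)\le\A_1(F)$ for all $F$. By symmetry, equality holds. If $E$ solves the problem for $F$ and $\phi_1$, then $v$ is therefore a solution for $\chi_F$ and $\phi_2$. So $X_1$ and $X_2$ contain the same characteristic functions, and Lemma \ref{lem:levels} gives $X_1=X_2$.

(2) By Theorem \ref{thm:JMN}, both trace spaces contain $\Lip(\pO)$. If they coincide, then $d_{g_2}=c\,d_{g_1}$ by part (1). Theorem \ref{thm:PU}, applied to $c^2g_1$ and $g_2$, gives the diffeomorphism $\psi$. Conversely, if $g_2=c^2\psi^*g_1$, then $u\mapsto u\circ\psi$ preserves traces and multiplies the energy by $c$, so $X_{g_1}=X_{g_2}$. If both metrics are conformally Euclidean, then $\psi$ is holomorphic and fixes $\pO$, so it is the identity.
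\end{proof}

In the proof of Theorem \ref{thm:weights}, the passage from energies to weights follows two standard patterns in boundary rigidity: a sign argument at the boundary, as in \cite{LSU}, and linearisation combined with interpolation, as in \cite{SU}.

\begin{proof}[Proof of Theorem \ref{thm:weights}]
(1) By Theorem \ref{thm:main}, after rescaling $a_2$ we have $\A_1=\A_2$, and $a_1=a_2$ on $\pO$. Suppose that $a_2-a_1$ does not vanish to infinite order on $\pO$. Near the boundary we can then write $a_2-a_1=\dist(\cdot,\pO)^kb$, with $b$ continuous and $b(x_0)\ne0$ at some $x_0\in\pO$. So $a_2-a_1$ has a strict sign in $\Omega\cap B_r$ for some $r>0$, where balls are centred at $x_0$. Both trace spaces contain $\Lip(\pO)$, and the rest of the argument uses only this and $\A_1=\A_2$. We may therefore assume that $a_2<a_1$ in $\Omega\cap B_r$.

By Lemma \ref{lem:levels}, for almost every small $\delta>0$ there is a set $E$ which solves the problem for $F=\pO\cap B_\delta$ and $\phi_1$. By \eqref{eq:poincare}, $|E|\le2K\mu_1(F)$, which tends to zero with $\delta$. Let $\omega(s)=|E\setminus B_s|$. For almost every $s>\delta$, comparison with $E\cap B_s$ gives $P_1(E,\Omega\setminus\overline{B_s})\le-C\omega'(s)$. The set $E\setminus B_s$ has empty trace, so the isoperimetric inequality yields
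\[
\omega(s)^{(N-1)/N}\le-C\omega'(s).
\]
Thus $\omega(s)=0$ for $s\ge\delta+C|E|^{1/N}$. For small $\delta$ it follows that $E\subset B_{r/2}$. Since $P_1(E)>0$, we get $\A_2(F)\le P_2(E)<P_1(E)=\A_1(F)$, a contradiction. The statement about analytic weights follows because $\Omega$ is connected.

(2) By part (1) and Theorem \ref{thm:main}, we can write $a=c(1+b)$, where $b$ vanishes to infinite order on $\pO$ and $\A_{(1+b)|\xi|}=\A_{|\xi|}$. Extended by zero, $b$ is smooth on $\R^N$, and $\|b\|_{C^{2N+3}}\le C\varepsilon$. We may assume that $|b|\le1/2$.

Fix a unit vector $e$ and $t\in(-1,1)$. Put $H=\Omega\cap\{x\cdot e<t\}$ and $\Pi=\Omega\cap\{x\cdot e=t\}$. Below, integrals over hypersurfaces are taken with respect to $\Hh^{N-1}$. The set $H$ solves the isotropic problem for $TH$, with energy $\Hh^{N-1}(\Pi)$. Using $H$ as a competitor in the weighted problem gives $\int_\Pi b\ge0$.

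By assumption, some set $E$ solves the weighted problem for $TH$. Let $\Sigma$ be its reduced boundary in $\Omega$, with outer normal $n$. Then $\int_\Sigma(1+b)=\Hh^{N-1}(\Pi)$. Since $\chi_E-\chi_H$ has zero trace,
\[
\int_\Sigma(1+b)\,n\cdot e=\int_\Pi(1+b)+\int_\Omega(\chi_E-\chi_H)\,\partial_eb\,dx.
\]
Subtract this from the previous equality and put $D=\int_\Sigma(1-n\cdot e)$. We obtain
\[
\int_\Pi b+\frac D2\le\|\nabla b\|_\infty|E\Delta H|.
\]
Let $e'$ be a unit vector orthogonal to $e$. Apply the Poincar\'e inequality in the direction $e'$ to $\chi_E-\chi_H$. Since $(n\cdot e')^2\le2(1-n\cdot e)$ and $\Hh^{N-1}(\Sigma)\le2\Hh^{N-1}(\Pi)$, it gives
\[
|E\Delta H|\le C\int_\Sigma|n\cdot e'|\le C\sqrt D.
\]
Therefore $0\le\int_\Pi b\le C\|\nabla b\|_\infty^2$ for every hyperplane section $\Pi$.

By Fubini's theorem, the Fourier transform satisfies $|\hat b(\zeta)|\le C\|\nabla b\|_\infty^2$ for all $\zeta\in\R^N$. We also have $|\hat b(\zeta)|\le C\varepsilon(1+|\zeta|)^{-2N-3}$. Taking the geometric mean of these bounds, we get
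\[
\|\nabla b\|_\infty\le C\int_{\R^N}|\zeta|\,|\hat b(\zeta)|\,d\zeta\le C\sqrt\varepsilon\,\|\nabla b\|_\infty.
\]
For small $\varepsilon$ this forces $b=0$.
\end{proof}

For $N\ge3$ we do not know whether proportionality of the minimal energies implies $X_1=X_2$. The difficulty comes from data for which some minimisers of $\J_f$ attain the boundary condition and others do not; the borderline Cantor sets of \cite{Gor} are of this type. If such data are excluded, the converse holds in every dimension. Let
\[
Y_\phi=\{f\in L^1(\pO):\ \text{every minimiser of }\J_f\text{ has trace }f\}\subset X_\phi.
\]
By Theorem \ref{thm:JMN}, the barrier condition implies $\Lip(\pO)\subset Y_\phi$.

\begin{proposition}\label{prop:converse}
Suppose that $\Lip(\pO)\subset Y_1$. Then $Y_1=Y_2$ if and only if $\A_2=c\A_1$ for some $c>0$.
\end{proposition}

\begin{proof}
Suppose first that $\A_1=\A_2$. Given $W\subset\pO$, choose sets $F_j$ with $\sigma_{F_j}\to\chi_W-1$ in $\Sc$. Since $m_i(\chi_W-1)=0$, Lemma \ref{lem:stab} and \eqref{eq:Am} give $\A_i(F_j)\to\mu_i(W)/2$. Hence $\mu_1=\mu_2$. It remains to describe $Y$ in terms of $\A$ and $\mu$. We claim that $f\notin Y$ if and only if
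\[
\A(f)=\A(h)+\|f-h\|_{L^1(\mu)}\qquad\text{for some }h\ne f.
\]
If a minimiser $u$ of $\J_f$ has $Tu\ne f$, take $h=Tu$. Conversely, given $h$, let $u$ minimise $\J_h$. Then $\J_f(u)\le\J_h(u)+\|f-h\|_{L^1(\mu)}=\A(f)$. So $u$ minimises $\J_f$, and the inequality is an equality, which forces $Tu\ne f$.

Now suppose that $Y_1=Y_2$. In the proof of Theorem \ref{thm:main}, the inclusion of trace spaces was applied only to the sets $TG_j$ in Proposition \ref{prop:wet}. It is thus enough to show that $\chi_{TG}\in Y_1$ whenever $F$ is compact and $G$ is the smallest minimiser of $\Cc^1_{\sigma_F}$. We may assume that $F$ is nonempty, and we drop the index $1$. By the coarea formula and \eqref{eq:layer}, a function $u$ minimises $\J_f$ if and only if $\{u>t\}$ minimises $\Cc_{\sigma_{\{f>t\}}}$ for almost every $t$.

First, every minimiser $E$ of $\Cc_{\sigma_F}$ satisfies $TE\subset F$. To see this, let $f=\min\{\dist(\cdot,F),1\}$ and let $u$ minimise $\J_f$; then $0\le u\le1$. The set $\Omega\setminus E$ minimises $\Cc_{-\sigma_F}$, and $\sigma_{\{f>t\}}\le-\sigma_F$ for $t>0$. Applying \eqref{eq:comp} at each level, we see that $u\chi_{\Omega\setminus E}$ also minimises $\J_f$. Its trace must be $f$, so $f=0$ on $TE$.

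Next, let $E$ minimise $\Cc_{\sigma_{TG}}$. Since $TG\subset F$,
\[
\Cc_{\sigma_F}(E)\le\Cc_{\sigma_{TG}}(E)\le\Cc_{\sigma_{TG}}(G)=\Cc_{\sigma_F}(G).
\]
So $E$ minimises $\Cc_{\sigma_F}$, and therefore $TG\subset TE\subset F$. Equality in the first inequality means that $TE$ does not meet $F\setminus TG$. Hence $TE=TG$. Passing to superlevel sets, we conclude that $\chi_{TG}\in Y$.
\end{proof}

Finally, we show that some solvability assumption is needed in Theorem \ref{thm:main}.

\begin{example}\label{ex:concave}
Let $\Omega$ be the unit disk, with polar coordinates $(r,\theta)$. Take $\phi_1=(1+5(1-r))|\xi|$ and $\phi_2=|\xi|$. Let $g$ be a smooth function on the circle with mean zero and $|g|\le1$. It has a primitive $\psi$ with $|\psi|\le\pi/2$. The gradient of $r(2-r)\psi(\theta)$ has length at most $1+(1+\pi)(1-r)$. Rotating this gradient gives a divergence-free field with normal trace $g$. Apply the Gauss--Green formula and take the supremum over $g$. For every nonconstant $u\in BV(\Omega)$ we get
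\[
\A_1(Tu)\le\min_{c\in\R}\int_{\pO}|Tu-c|\,d\Hh^1\le\int_\Omega\big(1+(1+\pi)(1-r)\big)\,|Du|<\int_\Omega|Du|_{\phi_1}.
\]
Thus $X_1$ consists of the constants, and $X_1\subset X_2$. However, for an arc $I$ of length $\ell\le\pi$ the same inequalities give $\A_1(I)=\ell$, whereas $\A_2(I)=2\sin(\ell/2)$. The minimal energies are not proportional.
\end{example}

\end{document}
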